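\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\bO}{\overline\Omega}
\newcommand{\ve}{\mathbf e}
\newcommand{\vb}{\mathbf b}
\newcommand{\vg}{\mathbf g}

\title{\bf Persistence of thermalization for a particle coupled to a finite harmonic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a harmonic oscillator (the {\it probe}) attached with strength $\alpha$ to a pinned ring of $2N$
oscillators (the {\it bath}), the two starting at different temperatures. Bonetto and Maiocchi proved that the
correlation function of the probe follows its $N\to\infty$ limit for times up to a multiple of $N$, and expected
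deviations of order one soon afterwards. We prove that, for every fixed coupling and probe frequency, the
convergence is uniform up to any time $\tau$ with $\log\tau=o((\log N)^{3/2})$, hence on every polynomial time
scale. Up to time $N^{4/3}$ the largest error is exactly of order $N^{-1/3}$. We also determine how large the bath
must be when $\alpha\to0$. For a resonant probe, Newton's law of cooling holds uniformly on these long time scales
if and only if $N\alpha^4\to\infty$, except at one frequency, where the condition is $N\alpha^5\to\infty$. Below this
threshold, as long as $N\alpha^2\to\infty$, the temperature shows explicit echoes, which then die out.
\end{abstract}

\tableofcontents

\section{Introduction}

Arrays of harmonic oscillators are among the few heat reservoirs whose action on a small system can be derived from
Hamilton's equations, see \cite{Rubin,FKM}. Irreversibility is usually obtained by taking the array infinite. A
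finite array moves quasi-periodically and must eventually return the energy it has absorbed. It is thus natural to
ask for how long a finite array works as a reservoir.

Bonetto and Maiocchi \cite{BM} recently studied this question for a probe of frequency $\Omega$ joined by a spring of
strength $\alpha$ to a ring of $2N$ oscillators. They showed that the position-position correlation
$C_{\alpha,N}(s,t)$ of the probe is exponentially close to its limit $C_\alpha(s,t)$ for $s,t\le cN$. They also showed
that, if $\Omega$ lies in the band of the bath, $C_\alpha$ describes exponential relaxation to the bath temperature
up to errors $O(\alpha)$. In their Section 7 they state the expectation that $|C_{\alpha,N}(0,t)-C_\alpha(0,t)|$
quickly becomes of order one at times beyond $N$, when the emitted waves have gone around the ring.

Such revivals do occur for reservoirs with equally spaced frequencies, a model going back to \cite{BJ}. There one
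finds a sequence of echoes given by Laguerre polynomials, see \cite{BKK} for the case of oscillators. Their
sensitivity to irregularities of the spectrum is discussed in \cite{BK}. In spin chains, by contrast, revivals that
decrease as a power of the size are familiar \cite[Sec.~8.7.2]{RV}. On the rigorous side, Gluza, Eisert and Farrelly
\cite{GEF} used the Kusmin--Landau bound for exponential sums to prove equilibration of free lattice systems, up to
times proportional to their size. Results on longer times typically concern averages over an infinite time interval,
such as the mean recurrence time \cite{MM,RPA}, and do not exclude an early first revival.

Here we control the model of \cite{BM} at {\it every} time of an interval longer than any power of $N$. At fixed
coupling the expected deviation of order one does not occur on this interval (Theorem \ref{th:fixed}). This holds
for all $\alpha>0$ and all $\Omega$, band edges included. For small coupling we obtain an estimate uniform in
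$\alpha$ and $N$ (Theorem \ref{th:weak}) and the sharp condition on the size of the bath (Theorem \ref{th:iff}). The
condition $N\gg\alpha^{-2}$ of \cite{BM} lets the probe thermalize, but in general $N\gg\alpha^{-4}$ is needed to
keep it thermalized. The regime between the two scales is described by Theorem \ref{th:echo}.

The new scale has a simple origin. The probe emits a wave packet of length $\alpha^{-2}$, and dispersion widens it by
about $N\alpha^2$ during a round trip. The packet can be reabsorbed only if it is not much widened, that is, if
$N\alpha^4$ is bounded. At later times many copies of the packet overlap, and we must exclude that they interfere
constructively. To do so we write the correlations as exponential sums over the exact normal frequencies of the
coupled system and apply the method devised by Vinogradov and Korobov for the Riemann zeta function \cite{Kar}. The
main work is to bound from below many high derivatives of the normal frequencies with respect to their index,
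uniformly in $\alpha$ and $N$.

Section \ref{sec:model} contains the model and the statements. In Sections \ref{sec:sol} and \ref{sec:spec} we reduce
the problem to a spectral measure and compute it. The theorems are proved in Sections \ref{sec:fixed} and
\ref{sec:weak}, and Section \ref{sec:disc} discusses what remains open. The lemmas on exponential sums and on the
dispersion relation are in Appendix \ref{app}.

\section{Setting and main results}\label{sec:model}

\subsection{The model}

We use the notation of \cite{BM}. The odd normal modes of the ring do not interact with the probe. The even modes and
the probe have the Hamiltonian
\begin{equation}\label{eq:H}
H=\frac12\sum_{j=0}^N(p_j^2+\omega_j^2q_j^2)+\frac12(P^2+\Omega^2Q^2)
+\frac\alpha2\Bigl(\frac Q{\sqrt\gamma}-\sqrt{\frac\gamma N}\sum_{j=0}^N\eta_jq_j\Bigr)^2 .
\end{equation}
Here $\eta_0=\eta_N=1/\sqrt2$, $\eta_j=1$ otherwise, and $\omega_j=\omega(j\pi/N)$ with
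\[
\omega(\theta)=\sqrt{\mu_-^2+2\tilde\omega^2(1-\cos\theta)} .
\]
The parameters $\mu_-,\tilde\omega,\gamma,\Omega>0$ are fixed. We set $\mu_+=\omega(\pi)$ and
$\bO^2=\Omega^2+\alpha/\gamma$. Differentiation gives
\begin{equation}\label{eq:disp}
(\omega')^2=\frac{(\omega^2-\mu_-^2)(\mu_+^2-\omega^2)}{4\omega^2},\qquad
\omega''=\frac{\mu_-^2\mu_+^2-\omega^4}{4\omega^3}.
\end{equation}
Thus $\omega''$ has one zero $\theta_*$ in $[0,\pi]$, which is simple and satisfies $\omega(\theta_*)^2=\mu_-\mu_+$.
The fastest waves go around the ring in the time
\[
t_*=\frac{2N}{\omega'(\theta_*)}=\frac{4N}{\mu_+-\mu_-}.
\]

Initially bath and probe are independent, each in the Gibbs state of its uncoupled Hamiltonian, at temperatures
$T_B>0$ and $T_P>0$. Denoting by $\langle\cdot\rangle$ the corresponding average, we set
\[
C_{\alpha,N}(s,t)=\langle Q(s)Q(t)\rangle,\qquad D_{\alpha,N}(s,t)=\langle P(s)P(t)\rangle ,
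\]
and call $C_\alpha$, $D_\alpha$ their limits as $N\to\infty$. The kinetic temperature of the probe is
$D_{\alpha,N}(t,t)$.

\subsection{Main results}

For $N\ge2$ and $\tau\ge N$ let
\[
\Delta_N(\tau)=\sup_{0\le s,t\le\tau}|C_{\alpha,N}(s,t)-C_\alpha(s,t)| .
\]
Our first theorem extends the range of times in \cite[Theorem 1]{BM} from linear to superpolynomial in $N$.

\begin{theo}\label{th:fixed}
For every $\alpha>0$ and $\Omega>0$ there are $K,c>0$ such that, for all $\tau\ge N\ge2$,
\begin{equation}\label{eq:main1}
\Delta_N(\tau)\le K\exp\Bigl(-c\,\frac{(\log N)^3}{(\log\tau)^2}\Bigr).
\end{equation}
Moreover, for $N$ large and $2t_*\le\tau\le N^{4/3}$,
\begin{equation}\label{eq:main2}
cN^{-1/3}\le\Delta_N(\tau)\le KN^{-1/3}.
\end{equation}
Both upper bounds also hold for $D_{\alpha,N}-D_\alpha$.
\end{theo}

In particular $\Delta_N(N^p)\le KN^{-c/p^2}$ for all $p\ge1$, and $\Delta_N(\tau)\to0$ whenever
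$\log\tau=o((\log N)^{3/2})$. The lower bound shows that the exponential accuracy found in \cite{BM} is lost after one
round trip.

\begin{rmk}
The letters $K$ and $c$ denote positive constants that may change at each occurrence, and $f\asymp g$ means
$cg\le f\le Kg$. The constants never depend on $N$ or on the times. They may depend on $\alpha$ in Theorem
\ref{th:fixed}, Subsection \ref{sub:limit} and Section \ref{sec:fixed}, and nowhere else.
\end{rmk}

We now take $\Omega\in(\mu_-,\mu_+)$ and $\alpha$ small. The frequency and the decay rate of the resonance, defined
in \eqref{eq:res} below, satisfy\footnote{In \cite[Theorem 3]{BM} the frequencies under the square root are printed
without squares. The expansion of the poles in Section 5.1 of that paper agrees with \eqref{eq:xi}.}
\begin{equation}\label{eq:xi}
\Omega(\alpha)=\bO+O(\alpha^3),\qquad
\xi(\alpha)=\frac{\alpha^2}{2\Omega\sqrt{(\Omega^2-\mu_-^2)(\mu_+^2-\Omega^2)}}+O(\alpha^3).
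\end{equation}
The leading term found in \cite{BM} for the infinite bath is
\[
\Gamma_\alpha(s,t)=\bigl(T_Be^{-\xi(\alpha)|t-s|}+(T_P-T_B)e^{-\xi(\alpha)(t+s)}\bigr)\cos(\Omega(\alpha)(t-s)).
\]
Its validity for the finite bath is governed by the parameter
\[
\kappa=\begin{cases}N\alpha^4&\text{if }\Omega^2\ne\mu_-\mu_+,\\ N\alpha^5&\text{if }\Omega^2=\mu_-\mu_+ .\end{cases}
\]

\begin{theo}\label{th:weak}
Let $\Omega\in(\mu_-,\mu_+)$. There are $\alpha_0,K,c>0$ such that, for $0<\alpha\le\alpha_0$, $\tau\ge N\ge2$ and
$0\le s,t\le\tau$,
\[
|\Omega^2C_{\alpha,N}(s,t)-\Gamma_\alpha(s,t)|+|D_{\alpha,N}(s,t)-\Gamma_\alpha(s,t)|
\le K\Bigl[\alpha+\frac1{\sqrt\kappa}+\exp\Bigl(-c\,\frac{(\log N)^3}{(\log\tau)^2}\Bigr)\Bigr].
\]
\end{theo}

The requirement that $\kappa$ be large cannot be weakened.

\begin{theo}\label{th:iff}
Let $\Omega\in(\mu_-,\mu_+)$ and $T_P\ne T_B$. Consider a sequence of triples $(\alpha,N,\tau)$ with $\alpha\to0$,
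$N\to\infty$, $\tau/N\to\infty$, $\alpha^2\tau\to\infty$ and $\log\tau=o((\log N)^{3/2})$. Then Newton's law of cooling
\begin{equation}\label{eq:newton}
\sup_{0\le t\le\tau}\bigl|D_{\alpha,N}(t,t)-T_B-(T_P-T_B)e^{-2\xi(\alpha)t}\bigr|\longrightarrow0
\end{equation}
holds if and only if $\kappa\to\infty$.
\end{theo}

The last theorem describes how \eqref{eq:newton} fails. Let $v$ be the group velocity $\omega'$ at the point of
$(0,\pi)$ where $\omega=\Omega(\alpha)$.

\begin{theo}\label{th:echo}
Let $\Omega\in(\mu_-,\mu_+)$ and consider a sequence with $\alpha\to0$, $N\alpha^2\to\infty$ and
$\kappa\to\kappa_0\in[0,\infty)$. Set $\beta=b\kappa_0$, with the constant $b\ne0$ of \eqref{eq:kappa}.
\begin{enumerate}
\item[(a)] For every integer $m\ge1$ and every real $y$, at the time $t=2mN/v+y/\xi(\alpha)$,
\[
D_{\alpha,N}(t,t)\to T_B+(T_P-T_B)|\mathcal E_m(y)|^2,\qquad
\mathcal E_m(y)=\frac1\pi\int_{\mathbb R}\Bigl(\frac{u+i}{u-i}\Bigr)^m\frac{e^{iyu+im\beta u^2}}{1+u^2}\,du .
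\]
\item[(b)] If $t/N\to\infty$ and $\log(t/N)=o\bigl((\log(N\alpha^2))^{3/2}\bigr)$, then $D_{\alpha,N}(t,t)\to T_B$.
\end{enumerate}
\end{theo}

\begin{rmk}\label{rmk:echo}
Plancherel's theorem gives $\int|\mathcal E_m(y)|^2dy=1$, so no echo vanishes identically. For $\beta=0$ the
$\mathcal E_m$ are the known echoes of an equally spaced spectrum \cite{BKK}. For instance
$\mathcal E_1(y)=-2ye^{-y}$ for $y\ge0$, so that a fraction $4/e^2$ of the initial temperature difference comes back.
\end{rmk}

\section{Solution of the equations of motion: the spectral measure}\label{sec:sol}

We first express the correlations through a single probability measure. In $\mathbb R^{N+2}$, with coordinates
$(q_0,\dots,q_N,Q)$, consider the orthogonal unit vectors $\ve=(0,\dots,0,1)$ and
$\vb=N^{-1/2}(\eta_0,\dots,\eta_N,0)$. The Hessian of the potential in \eqref{eq:H} is
\[
A=A_0+\alpha\vg\vg^T,\qquad A_0=\operatorname{diag}(\omega_0^2,\dots,\omega_N^2,\Omega^2),\qquad
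\vg=\gamma^{-1/2}\ve-\gamma^{1/2}\vb .
\]
Let $\sigma_N$ be the spectral measure of $\sqrt A$ in the vector $\ve$, and set
\[
a_N(t)=\int e^{i\nu t}\,d\sigma_N(\nu).
\]
For bounded $\alpha$, all the $\sigma_N$ are supported in a fixed compact subset of $(0,\infty)$. We also have
\begin{equation}\label{eq:mom}
(A-\Omega^2)\ve=\alpha\gamma^{-1/2}\vg,\qquad\text{hence}\qquad
\int(\nu^2-\Omega^2)^2d\sigma_N=\alpha^2(1+\gamma^{-2}).
\end{equation}

\begin{lemma}
Let $z_N=1+\alpha\,\vg^TA_0^{-1}\vg$ and
\[
h_1(t)=\int\frac{\cos\nu t}\Omega\,d\sigma_N,\quad h_2(t)=\int\frac{\sin\nu t}\nu\,d\sigma_N,\quad
h_3(t)=\int\Bigl(1-\frac{\Omega^2}{\nu^2}\Bigr)\cos\nu t\,d\sigma_N .
\]
Then $C_{\alpha,N}(0,t)=T_P\Omega^{-2}\Re a_N(t)$ and
\begin{equation}\label{eq:C}
C_{\alpha,N}(s,t)=T_B\int\frac{\cos\nu(t-s)}{\nu^2}\,d\sigma_N+(T_P-T_B)\sum_{l=1}^2h_l(s)h_l(t)
+\frac{T_B\gamma z_N}\alpha h_3(s)h_3(t).
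\end{equation}
For $\alpha\le1$, uniformly in $N,s,t$, both $\Omega^2C_{\alpha,N}(s,t)$ and $D_{\alpha,N}(s,t)$ equal
\begin{equation}\label{eq:Ca}
T_B\,\Re a_N(t-s)+(T_P-T_B)\,\Re\bigl(a_N(t)\overline{a_N(s)}\bigr)+O(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
If $\mathbf q,\mathbf p$ are the initial positions and momenta, then
\[
Q(t)=\ve^T\cos(t\sqrt A)\,\mathbf q+\ve^TA^{-1/2}\sin(t\sqrt A)\,\mathbf p .
\]
The vectors $\mathbf q$ and $\mathbf p$ are centered and independent, with covariances
$T_BA_0^{-1}+(T_P-T_B)\Omega^{-2}\ve\ve^T$ and $T_BI+(T_P-T_B)\ve\ve^T$. This gives $C_{\alpha,N}(0,t)$. Since
$AA_0^{-1}\vg=z_N\vg$, the resolvent identity reads
\[
A_0^{-1}=A^{-1}+\alpha z_NA^{-1}\vg\vg^TA^{-1}.
\]
Substituting this in the covariance and expressing $\vg$ by \eqref{eq:mom}, we get \eqref{eq:C}.

By \eqref{eq:mom} and the Cauchy--Schwarz inequality, $h_3$, $h_3'$ and $\int|\nu-\Omega|\,d\sigma_N$ are $O(\alpha)$,
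while $z_N$ is bounded. In \eqref{eq:C}, and in $D_{\alpha,N}=\partial_s\partial_tC_{\alpha,N}$, we may therefore drop
the last term and replace the powers of $\nu$ by powers of $\Omega$. This gives \eqref{eq:Ca}.
\end{proof}

\section{The spectral measure and its limit}\label{sec:spec}

\subsection{Exact frequencies and weights}

Write $E=\omega(\theta)^2$ and introduce the entire functions of $\theta$
\[
S=\frac{dE}{d\theta}=2\tilde\omega^2\sin\theta,\qquad X=S\,(E-\bO^2),\qquad Y=\alpha\gamma(E-\Omega^2),\qquad Z=X+iY .
\]
They satisfy
\begin{equation}\label{eq:SXY}
SY-\alpha\gamma X=\alpha^2S ,
\end{equation}
so $Z$ does not vanish on $(0,\pi)$. There we define the phase shift $\delta$, a continuous argument of $Z$, and the
density $\varrho$ by
\[
Z=|Z|e^{i\delta},\qquad \varrho=\frac{\alpha^2S^2}{\pi(X^2+Y^2)} .
\]

\begin{lemma}\label{lem:spec}
Let $J\subset(0,\pi)$ be an interval on which $N-\delta'>0$. Define $\theta(x)\in J$, $\nu(x)$ and $w(x)$ by
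\begin{equation}\label{eq:quant}
N\theta(x)-\delta(\theta(x))=\pi x,\qquad \nu(x)=\omega(\theta(x)),\qquad w(x)=\varrho(\theta(x))\,\theta'(x).
\end{equation}
The restriction of $\sigma_N$ to $\omega(J)$ consists of the masses $w(n)$ at the points $\nu(n)$, with $n$ integer.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:G}
G_N(E):=\frac1N\sum_{j=0}^N\frac{\eta_j^2}{\omega_j^2-E}=-\frac{\cot N\theta}{S},
\end{equation}
because both sides are rational in $E$, vanish at infinity, and have the same simple poles and residues. The rank one
perturbation formula gives, for $m_N(E)=\int(\nu^2-E)^{-1}d\sigma_N$,
\begin{equation}\label{eq:m}
m_N=\frac{1+\alpha\gamma G_N}{(\Omega^2-E)(1+\alpha\gamma G_N)+\alpha/\gamma}
=-\frac{S\sin N\theta-\alpha\gamma\cos N\theta}{X\sin N\theta-Y\cos N\theta}.
\end{equation}
On $J$ the last denominator is $|Z|\sin(N\theta-\delta)$, which vanishes exactly at the points $\theta(n)$. There
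$e^{iN\theta}=(-1)^nZ/|Z|$, so by \eqref{eq:SXY} the numerator is $(-1)^n\alpha^2S/|Z|$. The derivative of the
denominator with respect to $E$ is $(-1)^n|Z|(N-\delta')/S$. The mass of the atom is the ratio of the two, that is
$\pi\varrho/(N-\delta')=w(n)$.
\end{proof}

From now on we write $f_{[j]}=f^{(j)}/j!$ for Taylor coefficients and
\[
F(x)=\frac{t\,\nu(x)}{2\pi}.
\]
Sums will be compared with integrals through the elementary bound
\begin{equation}\label{eq:riem}
\Bigl|\sum_{n\in I}f(n)-\int_If\Bigr|\le\sup_I|f|+\int_I|f'| .
\end{equation}

\subsection{The limit at fixed coupling}\label{sub:limit}

Fix $\alpha>0$. The function $Z$ vanishes at $0$ or $\pi$ only if $\Omega=\mu_\pm$. In that case the zero is simple,
because $X'=S'(E-\bO^2)\ne0$ there. Hence in all cases $\delta$ and $\varrho$ extend analytically to a complex
neighborhood of $[0,\pi]$, and for large $N$ Lemma \ref{lem:spec} applies with $J=(0,\pi)$. The corresponding interval
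$I_N$ of values of $x$ has length $N+O(1)$, and on it $w=O(N^{-1})$ and $w'=O(N^{-2})$.

By \eqref{eq:G}, $G_N\to i/S$ exponentially fast on compact subsets of $\Im\theta>0$, that is, for $E$ outside
$[\mu_-^2,\mu_+^2]$. Thus $z_N=1+\alpha/(\gamma\Omega^2)+\alpha\gamma G_N(0)$ converges exponentially fast, and
$\sigma_N$ converges weakly to the probability measure $\sigma$ with transform $m=-(S+i\alpha\gamma)/Z$. The limit
$C_\alpha$ is given by \eqref{eq:C} with $\sigma$ and $\lim z_N$.

On $(0,\pi)$ we have $\Im m=\alpha^2S/|Z|^2$, so inside the band $\sigma$ is the image of $\varrho\,d\theta$ under
$\omega$. There is no atom at $\mu_\pm$, since $m=O(|E-\mu_\pm^2|^{-1/2})$. Outside the band $\sigma$ consists of
finitely many atoms, since $m$ is rational in $e^{i\theta}$. Each of them is a simple pole of $m$. It is therefore a
simple zero of the limit of the first denominator in \eqref{eq:m}, which has no zero in common with its numerator. By
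Rouch\'e's theorem and Cauchy's formula, $\sigma_N$ has an atom with the same position and mass up to $O(e^{-cN})$.

By \eqref{eq:riem}, the masses that $\sigma_N$ and $\sigma$ give to the open band differ by $O(1/N)$. Both are
probability measures, so the part of $\sigma_N$ not yet accounted for has mass $O(1/N)$. For $\varphi(\nu)=\nu^p$ with
$|p|\le2$, and $t\ge0$, we conclude that
\begin{equation}\label{eq:diff}
\int\varphi(\nu)e^{i\nu t}\,d(\sigma_N-\sigma)=\Sigma(t)-\mathcal I(t)+O(N^{-1}+te^{-cN}),
\end{equation}
where
\[
\Sigma(t)=\sum_{n\in I_N}w(n)\varphi(\nu(n))e^{2\pi iF(n)},\qquad
\mathcal I(t)=\int_0^\pi\varrho\,\varphi(\omega)e^{it\omega}d\theta .
\]
The only critical points of $\omega$ are $0$ and $\pi$, and they are nondegenerate. Hence $\mathcal I(t)=O(t^{-1/2})$.

\section{Fixed coupling: proof of Theorem \ref{th:fixed}}\label{sec:fixed}

The correlations are bounded. By enlarging $K$ we may thus assume that $N$ is large and
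$\log\tau\le(\log N)^{3/2}$. The error in \eqref{eq:diff} is then $O(1/N)$. By \eqref{eq:C}, the upper bounds follow
from the same bounds for $|\Sigma(t)-\mathcal I(t)|$ with $0\le t\le\tau$. By partial summation, the contribution of an
interval $I\subset I_N$ to $\Sigma(t)$ is at most $K/N$ times the largest value of $|\sum_{n\in I'}e^{2\pi iF(n)}|$ over
subintervals $I'\subset I$.

For $x\in I_N$ and complex $|h|\le cN$, the contraction principle applied to \eqref{eq:quant} gives an analytic
solution $\theta(x+h)=\theta(x)+\pi h/N+O(1/N)$. By Cauchy's estimates, for all $j\ge1$,
\begin{equation}\label{eq:Fj}
F_{[j]}(x)=\frac t{2\pi}\Bigl(\frac\pi N\Bigr)^j\Bigl(\omega_{[j]}(\theta(x))+O(K^j/N)\Bigr).
\end{equation}

\subsection{Short and intermediate times}

For $t\le N^{2/3}$, \eqref{eq:riem} gives $|\Sigma-\mathcal I|\le K(1+t)/N\le KN^{-1/3}$. For larger $t$ we have
$|\mathcal I|\le KN^{-1/3}$, so only $\Sigma$ has to be estimated.

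Let $N^{2/3}\le t\le N^{4/3}$ and $d\ge N^{-1/3}$. Where $d\le|\theta-\theta_*|\le2d$, \eqref{eq:disp} and
\eqref{eq:Fj} give $|F''|\asymp td/N^2$. By Lemma \ref{lem:vdc}(b) this region contributes at most
$K(d\sqrt{td}/N+(td)^{-1/2})$. Summing over dyadic regions, the contribution of $|\theta-\theta_*|\ge d$ to $\Sigma$ is
at most
\begin{equation}\label{eq:outer}
K\Bigl(\frac{\sqrt t}N+\frac1{\sqrt{td}}\Bigr).
\end{equation}
The region $|\theta-\theta_*|\le N^{-1/3}$ trivially contributes $O(N^{-1/3})$. If $t\ge t_*/2$ we take $d=N^{-1/3}$
in \eqref{eq:outer}. If $t<t_*/2$ we take for $d$ a small constant. On the two remaining intervals
$N^{-1/3}\le|\theta-\theta_*|\le d$, the function $F'$ is then monotone with $ct/N\le F'\le2/3$, and Lemma
\ref{lem:vdc}(a) bounds their contribution by $K/t$. In both cases $|\Sigma|\le KN^{-1/3}$. This proves the upper
bound in \eqref{eq:main2}.

\subsection{The first round trip}

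Take $\varphi=1$ and $t=t_*+y$ with $0\le y\le2\pi/\omega(\theta_*)$, and fix $R\ge1$. By \eqref{eq:outer}, the region
$|\theta-\theta_*|\ge RN^{-1/3}$ contributes at most $K(N^{-1/2}+R^{-1/2}N^{-1/3})$, with $K$ independent of $R$. In
the remaining region write $\theta(n)=\theta_*+zN^{-1/3}$. Using \eqref{eq:quant} and $t_*\omega'(\theta_*)=2N$, we get
\[
t\nu(n)-2\pi n=t\omega(\theta(n))-2N\theta(n)+2\delta(\theta(n))=\psi_N+y\,\omega(\theta_*)+\chi z^3+o(1),
\]
where $\psi_N$ does not depend on $y$ or $z$, and $\chi=\omega'''(\theta_*)/(3\omega'(\theta_*))\ne0$. The values of $z$
have spacing $\pi N^{-2/3}(1+o(1))$, so this region contributes
\[
N^{-1/3}\Bigl(\varrho(\theta_*)\,e^{i(\psi_N+y\omega(\theta_*))}\int_{-R}^Re^{i\chi z^3}dz+o(1)\Bigr).
\]
The integral has a positive limit as $R\to\infty$, and $\varrho(\theta_*)>0$. Choose $R$ large, and $y$ so that the
exponential in front of the integral equals $1$. Then $\Re\Sigma(t)\ge cN^{-1/3}$ for large $N$, while
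$\mathcal I(t)=O(N^{-1/2})$. By \eqref{eq:diff}, $C_{\alpha,N}(0,t)-C_\alpha(0,t)\ge cN^{-1/3}$. This proves the lower
bound in \eqref{eq:main2}.

\subsection{Long times}

Let $N^{4/3}\le t\le\tau$. Take $L=cN$ so that $F$ is analytic and $|F|\le Kt$ within distance $L$ of $I_N$. Let $k$ be
the least integer with $L^{k-1}\ge t$. Then
\[
3\le k\le K\frac{\log\tau}{\log N}\le K\sqrt{\log N},\qquad t>L^{k-2}\ge L^{k/3}.
\]
Hypothesis (i) of Lemma \ref{lem:vin} follows from Cauchy's estimates. By Lemma \ref{lem:omega}, for every
$x\in I_N$ there are $k$ integers $j\in[2k,B_0k]$ with $|\omega_{[j]}(\theta(x))|\ge c^j$. For these $j$ the error in
\eqref{eq:Fj} is negligible, since $K^k=N^{o(1)}$. Hence
\[
|F_{[j]}(x)|\ge tK^{-k}L^{-j}\ge L^{k/6-j},
\]
which gives hypothesis (ii) with $B=B_0$. Lemma \ref{lem:vin} yields $|\Sigma(t)|\le KN^{-c/k^2}$. Together with the
bound $KN^{-1/3}$ for shorter times, this proves \eqref{eq:main1}. \qed

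\section{Weak coupling}\label{sec:weak}

In this section $\Omega\in(\mu_-,\mu_+)$ and $\alpha$ is small. The phase shift now varies on the scale $\alpha^2$, so
it can no longer be treated as an error term as in \eqref{eq:Fj}.

\subsection{The normal frequencies near the resonance}

Let $\omega(\theta_0)=\bO$ with $\theta_0\in(0,\pi)$, and $S_0=S(\theta_0)$. On a complex disc of fixed radius around
$\theta_0$ we have $X=(\theta-\theta_0)U_0$, where $|U_0|\asymp1$, $U_0$ is positive on the real axis and
$U_0(\theta_0)=S_0^2$. On the same disc $Y=O(\alpha)$. By Rouch\'e's theorem $Z$ has exactly one zero $\zeta$ there,
and $\zeta=\theta_0+O(\alpha)$. By the maximum principle $Z=(\theta-\zeta)(U_0+O(\alpha))$. Evaluating at $\theta_0$,
where $Z=i\alpha^2$, we find
\[
\zeta=:\theta_r-i\e=\theta_0-i\alpha^2S_0^{-2}+O(\alpha^3).
\]
We define
\begin{equation}\label{eq:res}
\Omega(\alpha)=\omega(\theta_r),\quad v=\omega'(\theta_r),\quad \xi(\alpha)=v\e,\quad
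W=N\e,\quad u=\frac{\theta-\theta_r}\e ,
\end{equation}
which gives \eqref{eq:xi}. The number $W\asymp N\alpha^2$ measures how many modes take part in the resonance. The
factorization of $Z$ implies
\begin{equation}\label{eq:delta}
\delta=\arg(u+i)+O(\alpha),\qquad \delta'=-\frac1{\e(1+u^2)}+O(\alpha),
\end{equation}
where the errors are analytic and $O(\alpha)$ on a complex disc of fixed radius.

We work in a window $|u|\le\Lambda$, where $1\le\Lambda\le c_0/\alpha$ and $c_0$ is a small constant. In the window
$|\theta-\theta_r|\le Kc_0\alpha$. If $\Omega^2\ne\mu_-\mu_+$, then $|\omega''|\asymp1$ there. If
$\Omega^2=\mu_-\mu_+$, then $(\theta_r-\theta_*)/\alpha$ tends to a positive constant, because
$\bO^2-\Omega^2=\alpha/\gamma$. For $c_0$ small we then have $|\omega''|\asymp\alpha$ in the window. In both cases there
is a constant $b\ne0$ such that
\begin{equation}\label{eq:kappa}
N\e^2|\omega''(\theta)|\asymp\kappa\ \text{ in the window},\qquad
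\frac{N\e^2\omega''(\theta_r)}{v\,\kappa}\to b\ \text{ as }\alpha\to0 .
\end{equation}

Assume that $W$ exceeds a large constant. In the window the factorization of $Z$ and \eqref{eq:delta} give
\[
\varrho\,d\theta=\frac{1+O(\alpha)}{\pi(1+u^2)}\,du,\qquad \frac{du}{dx}=\frac\pi W\bigl(1+O(W^{-1})\bigr),\qquad
w=\frac{1+O(\alpha+W^{-1})}{W(1+u^2)} .
\]
Let $u_n$ be the value of $u$ at $x=n$. By \eqref{eq:riem},
\begin{equation}\label{eq:SL}
\Sigma_\Lambda(t):=\frac1W\sum_{|u_n|\le\Lambda}\frac{e^{2\pi iF(n)}}{1+u_n^2}
=\int_{-\Lambda}^\Lambda\frac{e^{it\omega(\theta_r+\e u)}}{\pi(1+u^2)}\,du+O\Bigl(\frac{1+\e t}W\Bigr).
\end{equation}
Taking $t=0$ shows that $\sigma_N$ has mass $O(\Lambda^{-1}+W^{-1})$ outside the window. Thus, for all $t$,
\begin{equation}\label{eq:window}
a_N(t)=\Sigma_\Lambda(t)+O(\Lambda^{-1}+W^{-1}).
\end{equation}
The weight $(1+u^2)^{-1}$ is the integral over $y\in(0,1)$ of the indicator functions of its superlevel sets. These
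are intervals in $x$, and their lengths have integral $O(W)$. Hence
\begin{equation}\label{eq:layer}
\Bigl|\sum_{n\in I}e^{2\pi iF(n)}\Bigr|\le r_1|I|+r_2\ \text{ for all intervals $I$ in the window}
\quad\Longrightarrow\quad|\Sigma_\Lambda|\le K\Bigl(r_1+\frac{r_2}W\Bigr).
\end{equation}

The next lemma separates the effect of dispersion from that of the phase shift.

\begin{lemma}
At each point $x$ of the window, $\nu$ is analytic within distance $L=W/(4\pi)$ of $x$, and $|\nu'|\le K/N$ there.
Uniformly in $j\ge1$,
\begin{equation}\label{eq:Psi}
\Psi_j:=jN\Bigl(\frac W\pi\Bigr)^j\nu_{[j]}(x)
=jN\e^j\omega_{[j]}(\theta)+v\,\Im\frac1{(i-u)^j}+O\bigl(4^j(\alpha+W^{-1})\bigr),
\end{equation}
where $\theta$ and $u$ are evaluated at $x$.
\end{lemma}

\begin{proof}
For complex $|z|\le1/4$, the point $\tilde\theta=\theta(x+Wz/\pi)$ must solve
\[
\tilde\theta=\theta+\e z+\frac{\delta(\tilde\theta)-\delta(\theta)}N .
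\]
On the disc $|\tilde\theta-\theta|\le\e/2$ we have $|\delta'|/N\le K/W$ by \eqref{eq:delta}, so the right side is a
contraction of this disc. Its fixed point is analytic in $z$ and equals $\theta+\e(z+O(1/W))$. Since
$\nu'=\pi\omega'/(N-\delta')$, and $\omega'=v+O(\alpha)$ on the disc,
\begin{align*}
\frac{NW}\pi\,\nu'(x+Wz/\pi)&=W\omega'(\tilde\theta)+\e\,\omega'(\tilde\theta)\delta'(\tilde\theta)+O(W^{-1})\\
&=W\omega'(\theta+\e z)-\frac v{1+(u+z)^2}+O(\alpha+W^{-1}).
\end{align*}
We take the coefficient of $z^{j-1}$. For the second term we use $-(1+u^2)^{-1}=\Im(i-u)^{-1}$ on the real axis, and
for the error we use Cauchy's estimate.
\end{proof}

The cases $j=1,2$ read
\begin{equation}\label{eq:F12}
F'=\frac{tv}{2N}\bigl(1+O(\alpha+W^{-1})\bigr),\qquad
F''=\frac{\pi t}{2NW^2}\Bigl(N\e^2\omega''(\theta)+\frac{2vu}{(1+u^2)^2}+O(\alpha+W^{-1})\Bigr).
\end{equation}

\subsection{Long times}

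The following estimate requires no assumption on $\kappa$.

\begin{lemma}\label{lem:late}
For $\alpha$ small, $W$ large and $t\ge NW$,
\[
|a_N(t)|\le K\alpha+K\exp\Bigl(-c\,\frac{(\log W)^3}{(\log(t/N))^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $L=W/(4\pi)$ and let $k$ be the least integer with $L^{k-2}\ge t/N$. Then
\[
4\le k\le K\frac{\log(t/N)}{\log W},\qquad \frac tN>L^{k-3}\ge L^{k/4}.
\]
We must show that $|a_N(t)|\le K(\alpha+W^{-c/k^2})$. This is trivial unless $k^2\le c_1\log W$, where $c_1$ is a small
constant at our disposal. Set $V=W^{1/(8B_0k)}$, with $B_0$ from Lemma \ref{lem:omega}. Then
$\log V\ge k/(8B_0c_1)$. By the choice of $c_1$, $V$ therefore exceeds $K^k$ for any prescribed constant $K$.

We claim that, for a suitable $\Lambda$, at each point of the window
\begin{equation}\label{eq:claim}
|\Psi_j|\ge W^{-1/4}\quad\text{for at least $k$ integers }j\in[2k,6B_0k].
\end{equation}

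{\it First case: $\e^{B_0k}\ge W^{-1/2}$.} Here dispersion dominates, and we take $\Lambda=c_0/\alpha$. For
$j\le B_0k$ we have $N\e^j\ge W^{1/2}$. By Lemma \ref{lem:omega}, the first term in \eqref{eq:Psi} has modulus at least
$K^{-k}W^{1/2}$ for $k$ values of $j\in[2k,B_0k]$. The other terms are at most $K^k$. This gives \eqref{eq:claim}.

{\it Second case: $\e^{B_0k}<W^{-1/2}$.} Here the phase shift dominates. We have $\e<V^{-4}$, so
$\alpha\le KV^{-2}$, and we may take
\[
\Lambda=V^{1/(8B_0k)}=W^{1/(8B_0k)^2}\le c_0/\alpha .
\]
For $4B_0k<j\le6B_0k$ we have $N\e^j=W\e^{j-1}\le W^{-1}$. The first and the last term in \eqref{eq:Psi} are thus at
most $K^kV^{-2}$. Write $i-u=\rho e^{i\psi}$, so that $1\le\rho\le2\Lambda$ and $\sin\psi=1/\rho$. Since
\[
|\sin j\psi|+|\sin(j+1)\psi|\ge\sin\psi ,
\]
at least half of these $j$ satisfy
\[
\Bigl|\Im\frac1{(i-u)^j}\Bigr|\ge\frac1{2\rho^{j+1}}\ge\frac12(2\Lambda)^{-8B_0k}\ge K^{-k}V^{-1}.
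\]
For them $|\Psi_j|\ge V^{-2}\ge W^{-1/4}$, which again gives \eqref{eq:claim}.

We now apply Lemma \ref{lem:vin} with $B=6B_0$. Cauchy's estimates for $F'$ give
$|F_{[j]}|\le K(t/N)L^{1-j}\le L^{k-j}$, which is (i). For the indices in \eqref{eq:claim},
\[
|F_{[j]}|=\frac{t\,|\Psi_j|}{2\pi jN(4L)^j}\ge K^{-k}W^{-1/4}L^{k/4-j}\ge L^{k/8-j},
\]
since $k\ge4$ and $L$ is large. This gives (ii). By \eqref{eq:layer}, $|\Sigma_\Lambda(t)|\le KW^{-c/k^2}$. In both
cases $\Lambda^{-1}\le K\alpha+W^{-c/k^2}$, and \eqref{eq:window} concludes the proof.
\end{proof}

\subsection{Large baths: proof of Theorem \ref{th:weak}}

We may assume that $\kappa$ exceeds a large constant, since otherwise the bound is trivial. Then
$W\ge c\alpha^{-2}$ and $W\ge c\sqrt N$. By \eqref{eq:Ca}, it is enough to prove the stated bound for
$|a_N(t)-e^{i\Omega(\alpha)t-\xi(\alpha)t}|$ with $0\le t\le\tau$. Take $\Lambda=c_0/\alpha$, so that
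$a_N=\Sigma_\Lambda+O(\alpha)$. By \eqref{eq:kappa} and \eqref{eq:F12}, $|F''|\asymp t\kappa/(NW^2)$ in the whole window.
We distinguish four ranges of time.

If $t\le N/\sqrt W$, the error in \eqref{eq:SL} is $O(W^{-1/2})=O(\alpha)$. In the integral we substitute
$\tilde u=(\omega(\theta_r+\e u)-\Omega(\alpha))/\xi(\alpha)$. This variable vanishes at $u=0$ and satisfies
$d\tilde u/du=1+O(\alpha)$. We get
\[
a_N(t)=e^{i\Omega(\alpha)t}\int_{\mathbb R}\frac{e^{i\xi(\alpha)t\tilde u}}{\pi(1+\tilde u^2)}\,d\tilde u+O(\alpha)
=e^{i\Omega(\alpha)t-\xi(\alpha)t}+O(\alpha).
\]
At all later times $e^{-\xi(\alpha)t}\le e^{-v\sqrt W}\le K\alpha$, so it remains to bound $a_N$ itself.

If $N/\sqrt W\le t\le N/v$, then $F'$ is monotone and $cW^{-1/2}\le F'\le2/3$. Lemma \ref{lem:vdc}(a) and
\eqref{eq:layer} give $|\Sigma_\Lambda|\le KW^{-1/2}\le K\alpha$.

If $N/v\le t\le NW$, Lemma \ref{lem:vdc}(b) and \eqref{eq:layer} give
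\[
|\Sigma_\Lambda|\le K\Bigl(\frac1W\sqrt{\frac{t\kappa}N}+\sqrt{\frac N{t\kappa}}\Bigr)
\le K\Bigl(\sqrt{\frac\kappa W}+\frac1{\sqrt\kappa}\Bigr)\le K\Bigl(\alpha+\frac1{\sqrt\kappa}\Bigr).
\]

If $t\ge NW$, we use Lemma \ref{lem:late} and $\log W\ge c\log N$. \qed

\subsection{Echoes: proof of Theorem \ref{th:echo}}

By \eqref{eq:Ca},
\begin{equation}\label{eq:temp}
D_{\alpha,N}(t,t)=T_B+(T_P-T_B)|a_N(t)|^2+O(\alpha).
\end{equation}
In view of \eqref{eq:window}, we may first take the limit along the sequence with $\Lambda$ fixed, and then let
$\Lambda\to\infty$.

For (a), \eqref{eq:quant} gives $t\nu(n)-2\pi mn=t\omega(\theta)-2mN\theta+2m\delta(\theta)$ at
$\theta=\theta_r+\e u_n$. We have $tv\e=2mW+y$. Expanding $\omega$ to second order and using \eqref{eq:delta} and
\eqref{eq:kappa}, we obtain, uniformly for $|u_n|\le\Lambda$,
\[
t\nu(n)-2\pi mn=t\Omega(\alpha)-2mN\theta_r+yu_n+m\beta u_n^2+2m\arg(u_n+i)+o(1).
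\]
The $u_n$ have spacing $(\pi/W)(1+o(1))$. Up to a factor of modulus one and an error $o(1)$, $\Sigma_\Lambda(t)$ is
thus a Riemann sum for the integral defining $\mathcal E_m(y)$, restricted to $[-\Lambda,\Lambda]$. This proves (a).

For (b), the terms of the sequence with $t\ge NW$ are covered by Lemma \ref{lem:late}, so let $t\le NW$. The bracket
in the formula \eqref{eq:F12} for $F''$ converges uniformly on $|u|\le\Lambda$ to $v(\beta+2u(1+u^2)^{-2})$, which has
at most four zeros. Removing their $\eta$-neighborhoods changes $\Sigma_\Lambda$ by $O(\eta+1/W)$. On the remaining
intervals $|F''|\asymp t/(NW^2)$, with constants that depend on $\eta$, $\Lambda$ and $\beta$. By Lemma
\ref{lem:vdc}(b), these intervals contribute $O(W^{-1}\sqrt{t/N}+\sqrt{N/t})$, which tends to zero. Letting
$\eta\to0$ and then $\Lambda\to\infty$, we get $a_N(t)\to0$. \qed

\subsection{The threshold: proof of Theorem \ref{th:iff}}

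If $\kappa\to\infty$, \eqref{eq:newton} follows from Theorem \ref{th:weak}. Otherwise we pass to a subsequence on
which $\kappa$ converges and $W$ either tends to infinity or stays bounded.

Suppose $W\to\infty$. By Remark \ref{rmk:echo} there is $y$ with $\mathcal E_1(y)\ne0$. The time
$t=2N/v+y/\xi(\alpha)$ eventually lies in $[0,\tau]$, and $\xi(\alpha)t\to\infty$. Theorem \ref{th:echo}(a) shows that
\eqref{eq:newton} fails.

Suppose $W$ is bounded. We rewrite \eqref{eq:m} as
\[
\frac1{m_N(E)}=\bO^2-E-\frac{\alpha^2G_N}{1+\alpha\gamma G_N}
\]
and take $E=\bO^2+iR/N$ with $R\ge1$ fixed. For large $N$ we have $N\Im\theta\ge c$ and $|S|\ge c$, so \eqref{eq:G}
gives $|G_N|\le K$, with $K$ independent of $R$. Hence $1/m_N=-(iR/N)(1+O(W/R))$. For $R$ large,
\[
\int\frac{d\sigma_N}{1+(N/R)^2(\nu^2-\bO^2)^2}=\frac RN\,\Im m_N\ge\frac34 .
\]
The set $|\nu^2-\bO^2|\le R/N$ therefore has $\sigma_N$-mass at least $1/2$. It contains at most $KR$ atoms, because
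the eigenvalues of $A$ and $A_0$ interlace. Since the Fej\'er kernel is nonnegative,
\[
\frac2\tau\int_0^\tau\Bigl(1-\frac t\tau\Bigr)|a_N(t)|^2dt\ge\sum_\nu\sigma_N(\{\nu\})^2\ge\frac1{4KR}.
\]
If \eqref{eq:newton} held, by \eqref{eq:temp} the left side would be at most $(\xi(\alpha)\tau)^{-1}+o(1)$, which tends
to zero. This is a contradiction. \qed

\section{Discussion and outlook}\label{sec:disc}

For a weakly coupled resonant probe with $\Omega^2\ne\mu_-\mu_+$ we have found three regimes. If
$N\lesssim\alpha^{-2}$, the probe keeps on average a positive fraction of the initial temperature difference. If
$\alpha^{-2}\ll N\lesssim\alpha^{-4}$, it thermalizes, is disturbed by echoes, and thermalizes again. If
$N\gg\alpha^{-4}$, it thermalizes once and stays thermalized for longer than any power of $N$.

For $\Omega\notin[\mu_-,\mu_+]$ there is no such threshold. When $\alpha$ is small only one eigenvalue of $A$ is close
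to $\Omega^2$, and by \eqref{eq:mom} it carries the mass $1-O(\alpha^2)$. Then \eqref{eq:Ca} gives
$D_{\alpha,N}(t,t)=T_P+O(\alpha)$ for all $N$ and $t$.

Some restriction on $\tau$ is unavoidable. For a fixed large $\Lambda$, the window in \eqref{eq:window} contains
$O(W)$ frequencies. By Dirichlet's approximation theorem there is a multiple $t$ of $N$, with $N\le t\le Ne^{KW}$, at
which all their phases are close to $1$, so that $|a_N(t)|\ge1/2$. For small $\alpha$ and large $\kappa$, the first
revival of this size thus occurs between the times $\exp(c(\log N)^{3/2})$ and $N\exp(KN\alpha^2)$. We do not
determine where it lies in this range. The exponent $3/2$ is the one that appears in the Vinogradov--Korobov bound for
$\sum_{n\le N}n^{it}$, and we do not expect it to be optimal.

\appendix

\section{Technical Lemmas}\label{app}

We write $\|x\|$ for the distance from $x$ to the nearest integer. The first lemma recalls the classical bounds of
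Kusmin--Landau and van der Corput \cite[Theorems 2.1 and 2.2]{GK}.

\begin{lemma}\label{lem:vdc}
Let $F$ be real and $C^2$ on an interval $I$, and let $0<\lambda\le1$. There is an absolute constant $K$ such that:
\begin{enumerate}
\item[(a)] if $F'$ is monotone and $\|F'\|\ge\lambda$, then $|\sum_{n\in I}e^{2\pi iF(n)}|\le K/\lambda$;
\item[(b)] if $\lambda\le|F''|\le h\lambda$, then $|\sum_{n\in I}e^{2\pi iF(n)}|\le K(h|I|\lambda^{1/2}+\lambda^{-1/2})$.
\end{enumerate}
\end{lemma}

The second lemma says that a positive proportion of the Taylor coefficients of the dispersion relation are not too
small. Its proof uses Darboux's method.

\begin{lemma}\label{lem:omega}
There are an integer $B_0\ge6$ and $c>0$ such that, for every $\theta\in[0,\pi]$ and every integer $k\ge1$, at least
$k$ integers $j\in[2k,B_0k]$ satisfy $|\omega_{[j]}(\theta)|\ge c^j$.
\end{lemma}

\begin{proof}
The entire function $\omega^2$ has simple zeros at the points $2\pi l\pm iy_0$, $l\in\mathbb Z$, where $y_0>0$ because
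$\mu_->0$. Thus $\omega$ is analytic in the plane cut along the vertical half-lines that lead from these points away
from the real axis. Let $\rho=|iy_0-\theta|$ be the distance from $\theta$ to the nearest branch point. Fix a rectangle
around $[0,\pi]$ whose sides avoid the branch points and are at distance at least $2\rho$ from $\theta$, for every
$\theta\in[0,\pi]$. Let $\zeta_1,\dots,\zeta_p$ be the branch points inside it.

We compute $\omega_{[j]}(\theta)$ by Cauchy's formula on the boundary of the cut rectangle. The sides contribute
$O((2\rho)^{-j})$. At the point $z=\zeta_l\pm iy$ of a cut, the jump of $\omega$ is $\sqrt y\,(c_l+O(y))$ with
$c_l\ne0$, and $|z-\theta|\ge|\zeta_l-\theta|e^{cy}$. We rescale $y$ by $1/j$ in the integrals along the cuts and use
dominated convergence. As $j\to\infty$, uniformly in $\theta$,
\[
\omega_{[j]}(\theta)=j^{-3/2}\Bigl(\sum_{l=1}^pb_l(\theta)(\zeta_l-\theta)^{-j}+o(\rho^{-j})\Bigr),\qquad
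|b_l(\theta)|=\frac{\Gamma(3/2)}{2\pi}|c_l|\,|\zeta_l-\theta|^{1/2}.
\]
The Vandermonde matrix $((\zeta_l-\theta)^{-n})$, with $1\le l\le p$ and $0\le n<p$, is invertible. By compactness its
inverse is bounded uniformly in $\theta$. Hence
\[
\max_{0\le n<p}\Bigl|\sum_{l=1}^pb_l(\theta)(\zeta_l-\theta)^{-j-n}\Bigr|
\ge c\max_l|b_l(\theta)(\zeta_l-\theta)^{-j}|\ge c\rho^{-j}.
\]
So there is $j_0$, independent of $\theta$, beyond which any $p$ consecutive integers contain an index with the
required bound. Any $j_0+p$ consecutive positive integers then contain such an index, and we can take $B_0=j_0+p+6$.
\end{proof}

The last lemma is a version of the Vinogradov--Korobov estimate. The bilinear argument in its proof is the classical
one \cite[Ch.~VI]{Kar}. We include it because our upper and lower bounds on the derivatives are far apart, and the
lower bounds hold only for some indices.

We use Vinogradov's mean value theorem in the following form \cite[Ch.~VI, \S1]{Kar}. Let $\mathcal J$ be the number
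of solutions of
\[
x_1^j+\dots+x_\ell^j=y_1^j+\dots+y_\ell^j,\qquad 1\le j\le r,
\]
in integers between $1$ and $M$. If $\ell=rh$ with integers $r\ge2$ and $h\ge1$, then, with $K$ absolute,
\begin{equation}\label{eq:vmv}
\mathcal J\le(2\ell)^{K\ell r}M^{2\ell-\frac12r(r+1)\left(1-(1-1/r)^h\right)} .
\end{equation}

\begin{lemma}\label{lem:vin}
For every integer $B\ge3$ there are $K,c>0$ with the following property. Let $L\ge1$, let $k\ge1$ be an integer and
let $I$ be a bounded real interval. Let $F$ be analytic within distance $L$ of $I$ and real on the real axis. Assume
that, at every $x\in I$,
\begin{enumerate}
\item[(i)] $|F_{[j]}(x)|\le L^{k-j}$ for all $j\ge1$;
\item[(ii)] $|F_{[j]}(x)|\ge L^{k/B-j}$ for at least $k$ integers $j\in[2k,Bk]$.
\end{enumerate}
Then
\[
\Bigl|\sum_{n\in I}e^{2\pi iF(n)}\Bigr|\le K(|I|+L)\,L^{-c/k^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $L$ is large in terms of $B$. Set
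\[
\eta=\frac1{8B^2},\qquad r=16B^2k,\qquad M=\lceil L^{1/2-\eta}\rceil ,
\]
so that $L^{1-2\eta}\le M^2\le L^{1-\eta}$. Replacing $n$ by $n+xy$, with integers $1\le x,y\le M$, changes the sum by
at most $2L^{1-\eta}$. By (i), replacing $F(n+xy)$ by its Taylor polynomial of degree $r$ at $n$ changes it by at most
$\sum_{j>r}L^{k-\eta j}\le L^{-k}$. After averaging over $x$ and $y$, it suffices to prove, for each $n\in I$, that
\begin{equation}\label{eq:U}
|U|\le KM^2L^{-c/k^2},\qquad U=\sum_{x,y=1}^M\exp\Bigl(2\pi i\sum_{j=1}^rf_jx^jy^j\Bigr),\quad f_j=F_{[j]}(n).
\end{equation}

Let $g=g(B)$ be an integer with $e^g\ge2048B^5$, and put $\ell=gr^2$ and $R_j=\ell M^j$. For
$\mathbf s\in\mathbb Z^r$ let $\mathcal J(\mathbf s)$ be the number of solutions of
$\sum_{l=1}^\ell(x_l^j-y_l^j)=s_j$, $1\le j\le r$, in integers between $1$ and $M$. This function is supported in the
box $|s_j|\le R_j$, is bounded by $\mathcal J$, and has sum $M^{2\ell}$. H\"older's inequality in $x$, followed by
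expansion of the $2\ell$-th power of the sum over $y$, gives
\[
|U|^{2\ell}\le M^{2\ell-1}\sum_{\mathbf s}\mathcal J(\mathbf s)
\Bigl|\sum_{x=1}^M\exp\Bigl(2\pi i\sum_jf_js_jx^j\Bigr)\Bigr| .
\]
We apply H\"older's inequality again, in $\mathbf s$ with the weights $\mathcal J(\mathbf s)$, and expand in the same
way. The result is
\begin{equation}\label{eq:holder}
|U|^{4\ell^2}\le M^{8\ell^2-4\ell}\mathcal J^2\prod_{j=1}^rV_j,\qquad
V_j=\sum_{|m|\le R_j}\min\Bigl(3R_j,\frac1{2\|f_jm\|}\Bigr).
\end{equation}

Trivially $V_j\le9R_j^2$. Now let $j$ be one of the indices in (ii), and set $\Xi=L^{k/(4B)}$. By (i), (ii) and the
choice of $M$,
\[
|f_j|\le\Xi^{-1},\qquad M^j\ge\Xi^2,\qquad |f_j|M^{2j}\ge L^{k/B-2\eta Bk}\ge\Xi^2 .
\]
Put $\vartheta=\Xi M^{-j}$. The number of integers $|m|\le R_j$ with $\|f_jm\|<\vartheta$ is at most
\[
(2R_j|f_j|+2)\Bigl(\frac{2\vartheta}{|f_j|}+1\Bigr)\le\frac{12R_j}\Xi .
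\]
Every other $m$ contributes at most $1/(2\vartheta)\le R_j/(2\Xi)$ to $V_j$. Hence $V_j\le40R_j^2/\Xi$ for at least
$k$ indices, and
\[
\prod_{j=1}^rV_j\le(40\ell^2)^rM^{r(r+1)}L^{-k^2/(4B)} .
\]

We insert this in \eqref{eq:holder}, together with \eqref{eq:vmv} for $h=gr$. We have $(1-1/r)^h\le e^{-g}$ and, by
the choice of $g$,
\[
M^{r(r+1)e^{-g}}\le L^{r^2e^{-g}}\le L^{k^2/(8B)} .
\]
Therefore
\[
|U|^{4\ell^2}\le(2\ell)^{2K\ell r}(40\ell^2)^rM^{8\ell^2}L^{-k^2/(8B)} .
\]
Since $\ell=gr^2=256gB^4k^2$, the $4\ell^2$-th root of the first two factors is bounded uniformly in $k$. Taking this
root proves \eqref{eq:U}.
\end{proof}

\end{document}
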